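# Oscillatory Tunnel Splittings in Spin Systems: A Uniform Formula for Recursion Relations of Any Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula is proved for the tunnel splittings of a large spin $J$ whose Schrödinger equation is a recursion relation with any fixed number of terms. The wells need not be symmetric, the level numbers may be proportional to $J$, and the error is $O(\ln^2J/J)$ relative to the envelope of the oscillations. The cosine of discrete WKB theory is replaced by a reciprocal Gamma function, which remains valid when the turning points under the barrier merge. The diabolical points are located by three quantization conditions. Garg's conjectured extension of his formula to seven or more terms is shown to hold under a dominance condition, and to fail in general without it. The results are applied to the model for Fe$_8$.

## I. Introduction

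The lowest spin multiplet of the molecule Fe$_8$ is described, to a first approximation, by

$$\mathcal H=-k_2J_z^2+(k_1-k_2)J_x^2-g\mu_B\,\mathbf J\cdot\mathbf H,\qquad k_1>k_2>0. \tag{1}$$

Its tunnel splittings oscillate with $H_x$, as predicted in Ref. [1] and observed in Ref. [2]. In the $J_z$ basis, Schrödinger's equation is a five-term recursion relation. For symmetric recursions of this kind and levels $n\ll J$, Garg [3] obtained by a discrete WKB method

$$\Delta=\frac{2\omega_0}{\pi}\,g_n\,e^{-S}\cos\Lambda . \tag{2}$$

Here $\omega_0$ is the small oscillation frequency, $S$ is the barrier action, and $\Lambda$ is the phase accumulated between two turning points inside the barrier. Furry's factor [4] is

$$g_n=g(n+\tfrac12),\qquad g(\nu)=\frac{\sqrt{2\pi}\,(\nu/e)^\nu}{\Gamma(\nu+\frac12)}. \tag{3}$$

Garg later gave the details [5] and treated asymmetric wells [6]. Villain and Fort [7] used a related method, and the ground state prefactor was also found with instantons [8]. These calculations are formal. For Eq. (1) the degeneracies are known exactly [9], together with their topological charges and a hidden symmetry [10,11], but this does not give the splittings. Rigorous splittings for difference operators were obtained by Klein and Rosenberger [12] for low levels and nonpositive hopping, where there are no oscillations.

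To our knowledge, three problems with Eq. (2) remain. It has no error estimate and is limited to $n\ll J$. It treats the two turning points separately, so it must fail where they merge: at $\Lambda=0$ it is twice the usual nonoscillatory formula. Finally, it was conjectured to hold for seven or more terms [5,6], although the instantons with boundary jumps of Ref. [13] suggest that some condition is needed.

We shall prove, under conditions (A) and (B) of Sec. II, that level $n$ of the left well and level $n'$ of the right well are split at resonance by the absolute value of

$$\Delta=\frac{\sqrt{\omega_L\omega_R\,g_ng_{n'}}}{\pi}\,e^{-S}\Big[\prod_jF(\nu_j)+O\Big(\frac{\ln^2J}{J}\Big)\Big], \tag{4}$$

$$F(\nu)=\frac{\sqrt{2\pi}\,(|\nu|/e)^{-\nu}}{\Gamma(\frac12-\nu)}. \tag{5}$$

The frequencies $\omega_{L,R}$ are those of the classical orbits at the energy of the levels. There is one factor for each oscillatory region in the barrier, and $\pi\nu_j$ is its phase. For $\nu>0$ we have $F=2\cos(\pi\nu)/g(\nu)$, so Eq. (2) is recovered when $\Lambda\gg1$. But $F(0)=\sqrt2$ and $F(-\infty)=1$, and Eq. (4) is uniform through the crossover.

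The precise statements are Results 1 and 2 in Sec. IV. Section V shows that (B) cannot be dropped, and Sec. VI treats Eq. (1). The proof builds on Olver's comparison with parabolic cylinder functions [14], Garg's form of Herring's formula [3], and the two-level reduction of Helffer and Sjöstrand [15].

## II. The recursion relation and its turning points

Let $N$ be large; for a spin, $N=J+\frac12$. Put $\mu=m/N\in[-1,1]$ and

$$\epsilon=1/N,\qquad \delta=\epsilon\ln N,\qquad \eta=\epsilon\ln^2N .$$

The letters $c,C$ denote positive constants independent of $N$. We consider

$$\sum_{|\alpha|\le r}\mathcal H_{m,m+\alpha}\,\psi_{m+\alpha}=E\psi_m . \tag{6}$$

The matrix is symmetric and depends on parameters $p$, such as the field. Its entries are real for real $p$. They are analytic and uniformly bounded in a fixed complex neighborhood of a real point $p_*$. Uniformly there, and on compact subsets of $-1<\mu<1$, we require

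$$\mathcal H_{m,m+\alpha}=t_\alpha(\mu+\alpha\epsilon/2)+O(\epsilon^2). \tag{7}$$

The $t_\alpha=t_{-\alpha}$ are real analytic in $(\mu,p)$, and $t_r\ne0$. Near $\mu=\pm1$ we ask only that the $t_\alpha$ be continuous up to the ends and that the remainder be $o(1)$.

Let $\mathcal H_{\rm sc}(q,\mu)=\sum_\alpha t_\alpha e^{i\alpha q}$. The *roots* at $\mu$ are the $2r$ zeros $z=e^k$ of

$$P(k,\mu)=\sum_\alpha t_\alpha(\mu)e^{\alpha k}-E. \tag{8}$$

They come in pairs $z,1/z$.

We call an interval $[\mu_-,\mu_+]$, possibly a single point, a *window* if near it two roots have the form $e^{\sigma\pm\theta}$, with $\sigma$ and $f=\theta^2$ real analytic and

$$f=(\mu-\mu_-)(\mu-\mu_+)\times(\text{a positive function}). \tag{9}$$

We also require that on the window $f>-\pi^2$ and that no other root have modulus $e^\sigma$. Thus a window is an oscillatory region between two turning points.

At a real point $(E_*,p_*)$ we assume the following.

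**(A)** The set where $\min_q\mathcal H_{\rm sc}\le E$ consists of two disjoint windows in $(-1,1)$, each with $\sigma=0$. These are the wells.

**(B)** Between the wells, exactly one root inside the unit circle (counted with multiplicity) has the largest modulus, except on finitely many disjoint windows. On these, the two roots of the window have the largest modulus.

For five terms with $t_1<0<t_2$, the two values of $\cos q$ in the barrier are either both greater than 1 or complex conjugates with positive real part. Condition (B) then holds whenever the zeros of their discriminant are simple or are nondegenerate minima. This is the situation of Ref. [3].

All estimates below are uniform in a sufficiently small neighborhood $\mathcal N$ of $(E_*,p_*)$, independent of $N$. There $\sigma$ and $f$ remain analytic, being symmetric in the two roots. Each window has an index

$$\nu=\frac N\pi\int_{\mu_-}^{\mu_+}\sqrt{-f}\,d\mu . \tag{10}$$

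Written as a contour integral around $\mu_\pm$, this is analytic in $(E,p)$. It becomes negative when the turning points merge and leave the real axis. We write $\nu_L,\nu_R$ for the wells and $\nu_j$ for the barrier windows.

Let $\kappa(\mu)$ be the smallest value of $|\ln|z||$ among the roots, and define

$$S=N\int_{\rm barrier}\kappa\,d\mu,\qquad \omega_{L,R}^{-1}=\partial\nu_{L,R}/\partial E . \tag{11}$$

In a well $P=G\,(k^2-f)$ with $G<0$. Hence $\partial f/\partial E=1/G<0$, and $\omega_{L,R}$ are positive and of order $1/N$.

We shall need to differentiate our estimates. We therefore fix any real *base point* $(E_0,p_0)\in\mathcal N$ and work on a complex polydisc $\mathcal D$ about it, with radii $c/(N\ln N)$. Cauchy's inequality then costs a factor $N\ln N$ per derivative, after shrinking $c$. On $\mathcal D$, the positive factor $|P_k|=|\partial P/\partial k|$ at a simple real root stands for its analytic continuation.

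## III. Connection formula across a window

### A. Separation of the roots

With $Y_m=(\psi_{m-r},\dots,\psi_{m+r-1})$, Eq. (6) reads $Y_{m+1}=T_mY_m$. Here $T_m=T(\mu)+O(\epsilon)$, and the eigenvalues of $T(\mu)$ are the roots. Both $T_m$ and $T_m^{-1}$ are bounded away from the ends of the chain.

Suppose that on some interval a smoothly varying circle $|z|=\varrho(\mu)$ separates the roots into an outer and an inner group. Choose smooth frames and norms in which $T/\varrho$ strictly expands the outer spectral subspace and strictly contracts the inner one. In these frames $T_m$ is block diagonal up to $O(\epsilon)$. A graph over the outer subspace with slope $\|L_m\|\le1$ is therefore mapped to a graph with

$$\|L_{m+1}\|\le(1-c)\|L_m\|+C\epsilon .$$

So a subspace that starts within $O(\epsilon)$ of the outer subspace at the left end stays within $O(\epsilon)$ of it. We call the resulting space of exact solutions an *outer family*. *Inner families* are started from the right end in the same way. From left to right, outer solutions grow faster than $\prod\varrho$, and inner solutions more slowly. Intersecting the families of two circles gives a family for the roots between them. All these spaces are analytic on $\mathcal D$ if their starting subspaces are.

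Boundary conditions fit into this scheme. On a closed interval where $\min_q\mathcal H_{\rm sc}>E$, the restriction of $\mathcal H-E$ is bounded below by a positive constant. Indeed, on short subintervals it is close in norm to a Toeplitz matrix with positive symbol, and a smooth partition of unity costs only $O(\epsilon)$. Its inverse is thus bounded, also on $\mathcal D$.

Consequently, the solutions on such an interval that vanish beyond its right end form a space $V_+$ of dimension $r$, and obey $|Y_{m'}|\le C|Y_m|$ for $m'\ge m$. This bound forces their component along an outer family for $|z|=1$ to be exponentially small. At any fixed distance in $\mu$ from the end, $V_+$ is therefore an inner family for the unit circle. A boundary condition on the left likewise gives an outer family $V_-$.

### B. The comparison equation

Enclose a window in a slightly larger interval $[\mu_a,\mu_b]$, fixed up to rounding its ends to lattice sites. On it there is a map $\zeta(\mu)$, jointly analytic in $(\mu,E,p)$, with $\zeta'>0$ for real arguments and

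$$f=\zeta'^2\big(\tfrac14\zeta^2-\nu/N\big). \tag{12}$$

This is the transformation of Ref. [14]. If $\mu_-<\mu_+$ at $(E_*,p_*)$, one integrates from $\mu_-$, and Eq. (10) makes the second zeros correspond. If $\mu_-=\mu_+$, a first change of variable gives $f=\mu^2/4$ at that point. The linearization of Eq. (12) is then $(\xi,a)\mapsto\frac12\mu(\mu\xi)'-a$. It is invertible from the power series with $\sum(j+1)|\xi_j|c^j<\infty$, together with $a$, onto those with $\sum|f_j|c^j<\infty$. The analytic implicit function theorem supplies $\zeta$.

Let $U$ be the parabolic cylinder function [16], let $\nu_0$ be the index at the base point, and put

$$u_\pm=K\,N^{1/4}\zeta'^{-1/2}\,U(-\nu,\pm\sqrt N\zeta),\qquad K=(|\nu_0|/e)^{-\nu_0/2}. \tag{13}$$

These solve $\epsilon^2u''=(f+\epsilon^2f_2)u$, where $f_2$ is analytic and independent of $N$. Write $y=(u,\epsilon u')$. The Wronskian of $U(a,X)$ and $U(a,-X)$ is $\sqrt{2\pi}/\Gamma(\frac12+a)$, so

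$$\det(y_+,y_-)=\frac{\sqrt{2\pi}\,K^2}{\Gamma(\frac12-\nu)}\equiv\hat F(\nu). \tag{14}$$

At the base point $\hat F=F(\nu_0)$. By Stirling's formula, $\hat F$ is bounded on $\mathcal D$, since $|\nu-\nu_0|\le C/\ln N$ there.

For the values at the ends, set

$$Q=X^2/4-\nu,\qquad \Phi(X)=\tfrac12X\sqrt Q-\nu\ln(\tfrac12X+\sqrt Q)+\tfrac12\nu .$$

Then $\Phi'=\sqrt Q$, and $\Phi=X^2/4-\nu\ln X+o(1)$ at infinity. Hence $U(-\nu,X)\approx(4Q)^{-1/4}e^{-\Phi}$. By the Liouville–Green theorem [17], the relative error in this formula and its derivative is bounded by a multiple of $\int_X^\infty|Q^{-1/4}(Q^{-1/4})''|\,|dX|$, which is $O(\epsilon)$ at the ends. Thus

$$y_+(\mu_b)=\frac{a_+}{\sqrt{2\theta}}\big[(1,-\theta)+O(\epsilon)\big],\qquad 
y_-(\mu_a)=\frac{a_-}{\sqrt{2\theta}}\big[(1,\theta)+O(\epsilon)\big], \tag{15}$$

where $a_\pm=Ke^{-\Phi}$, evaluated at $X=\sqrt N\zeta(\mu_b)$ and $X=-\sqrt N\zeta(\mu_a)$.

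At the base point let $I(\mu)=N\int^\mu{\rm Re}\,\theta\,d\mu$, with ${\rm Re}\,\theta\ge0$ and lower limit at the zero of $\zeta$. Our choice of $K$ gives $a_+=e^{-I(\mu_b)}$ and $a_-=e^{I(\mu_a)}$ there, for either sign of $\nu_0$. Over $\mathcal D$ the $a_\pm$ change by bounded factors, because the derivatives of $\Phi$ in $E$ and $p$ are $O(N\ln N)$.

We also need a bound that survives the merging of the turning points. At the base point put

$$d=|\mu_+-\mu_-|,\qquad \ell=\epsilon^{2/3}(d+\sqrt\epsilon)^{-1/3},\qquad \vartheta=(|f|+\epsilon^2/\ell^2)^{1/2},$$

$$\|y\|=\vartheta^{1/2}|u|+\vartheta^{-1/2}|\epsilon u'|. \tag{16}$$

Then every solution of the comparison equation obeys

$$\|y(\mu')\|\le C\,e^{|I(\mu')-I(\mu)|}\,\|y(\mu)\|. \tag{17}$$

To see this, let $s$ be the distance from $\mu$ to the nearer zero of $f$. Then $|f|$ is of order $s(s+d)$, and $|f'|\le C(s+d)$. Where $s\le\ell$, the equation has bounded coefficients in the variable $\mu/\ell$, on intervals of bounded length. Where $s\ge\ell$, vary the constants in $\theta^{-1/2}\exp(\pm N\int\theta)$. Gronwall's inequality gives Eq. (17), because

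$$\epsilon\int_{s\ge\ell}\Big(\frac{f'^2}{|f|^{5/2}}+\frac1{|f|^{3/2}}\Big)d\mu\le\frac{C\epsilon}{\ell^{3/2}(\ell+d)^{1/2}}\le C .$$

Let $M_m$ be the matrix that advances $y$ by one site. Changing its entries by $O(\gamma)$ changes it by $O(\gamma/\vartheta)$ in the norm (16). Since $\vartheta\ge c(s+\sqrt\epsilon)$, we have $\sum_m1/\vartheta=O(N\ln N)$. The discrete Gronwall inequality now has two consequences. First, Eq. (17) holds throughout $\mathcal D$. Second, changing every $M_m$ by $O(\epsilon^2)$ changes the propagator from $\mu$ to $\mu'$ by only $O(\delta)\,e^{|I(\mu')-I(\mu)|}$.

### C. The uniform wavefunction

Substituting $a(\mu)\exp(N\int k\,d\mu)$ into Eq. (6) leaves the exponential times

$$Pa+\epsilon P_k^{1/2}\big(P_k^{1/2}a\big)'+O(\epsilon^2). \tag{18}$$

For a simple real root, the WKB solution is thus $Y=Z(k)\exp(N\int k\,d\mu)$, where

$$Z(k)=|P_k|^{-1/2}\,(e^{\alpha k})_{\alpha=-r}^{r-1}.$$

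Near a window write $P=G(k,\mu)[(k-\sigma)^2-f]$. By the definition of a window, $G$ has no zero near the contractible set $\{k=\sigma+it,\ t^2\le-f\}$. Choose the sign of $\tilde G=\pm G$ to make it positive at $k=\sigma$. Then $\tilde G^{-1/2}$ is single valued. Define $B_0,B_1$ by

$$B_0\pm B_1\theta=\tilde G(\sigma\pm\theta,\mu)^{-1/2}.$$

They are even in $\theta$, and so analytic in $\mu$. For any solution $u$ of the comparison equation, consider

$$\psi_m=e^{N\int\sigma\,d\mu}\,(B_0u+B_1\epsilon u'). \tag{19}$$

This solves Eq. (6) with a residual $O(\epsilon^2)|y|$ times the exponential, *including at the turning points*. To prove it, drop the remainder in Eq. (7), which contributes only that much. The vector $y(\mu+\alpha\epsilon)$ equals $y(\mu)$ multiplied by a matrix analytic in $(\mu,\epsilon)$. The residual is therefore the exponential times $[R_0+\epsilon R_1+O(\epsilon^2)]\,y$, with analytic row vectors $R_0,R_1$.

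Where $f\ne0$, insert the two formal solutions $u=\theta^{-1/2}e^{\pm N\int\theta}(1+O(\epsilon))$. Equation (19) becomes a WKB form with $k=\sigma\pm\theta$ and leading amplitude proportional to $P_k^{-1/2}$. Its residual is $O(\epsilon^2)$ by Eq. (18). Hence $R_0=R_1=0$ where $f\ne0$, and by continuity everywhere.

Write Eq. (19) as $Y_m=e^{N\int\sigma}\Pi_my_m$. At $\epsilon=0$, the matrix $\Pi_m$ maps $(1,\pm\theta)$ to nonzero eigenvectors of $T$. At a zero of $f$ its rows are $e^{\alpha\sigma}(B_0,\alpha B_0+B_1)$, with $B_0\neq0$. It thus has rank two everywhere, and its range is the spectral subspace of the two roots.

An exact family for these roots is a graph of slope $O(\epsilon)$ over the range of $\Pi_m$. The other spectral subspaces couple back to this range with strength $O(\epsilon)$. Its solutions therefore satisfy

$$Y_m=e^{N\int\sigma}\,[\Pi_m+O(\epsilon)]\,y_m,\qquad y_{m+1}=[M_m+O(\epsilon^2)]\,y_m , \tag{20}$$

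to which the last estimate of Sec. III B applies. At the ends, $\Pi_m$ maps $(2\theta)^{-1/2}(1,\pm\theta)$ to $Z(\sigma\pm\theta)+O(\epsilon)$.

Now take a barrier window, and a solution in $V_+$ with $Y(\mu_a)=Z(-\kappa)+O(\delta)$. By (B), $V_+$ is the sum of a family (20) and a family that decays faster. The part in the faster family stays within our error. The other part starts as $y=y_-/a_-+O(\delta)$.

By Eq. (17), $\|y_-\|\le Ce^{I}$. Apply Sec. III A to $M_m$ on the last stretch before $\mu_b$, where $\theta>0$. It shows that $y_-(\mu_b)$ is a multiple of $(1,\theta)$ up to $O(\epsilon/a_+)$. Equations (14) and (15) fix the multiple, and we obtain the connection formula

$$Y(\mu_b)=\frac{\exp\big(N\int_{\mu_a}^{\mu_b}\sigma\,d\mu\big)}{a_+a_-}\,\Big[\hat F(\nu)\,Z(-\kappa)+O(\delta)\Big]. \tag{21}$$

At the base point the prefactor is exactly $\exp(-N\int\kappa\,d\mu)$, since $\kappa=-\sigma-{\rm Re}\,\theta$.

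Between windows the same reduction applies to the single slowest root, and its WKB coefficient changes by a factor $1+O(\epsilon^2)$ per site. Equation (21) then holds with prefactor $\exp(-N\int\kappa\,d\mu)$ and with $\hat F$ replaced by 1.

## IV. General formula for the splitting

### A. Wavefunction in one well

Choose the intervals $[\mu_a,\mu_b]$ about the wells so that the stretch between them carries at least $0.9S$ of the action. Let $\mathcal H_L$ be $\mathcal H$ restricted to the sites to the left of a cut, placed between the right well and the left end of its interval. Define $\mathcal H_R$ in the mirror fashion.

Consider $\mathcal H_L$ on the interval about the left well. Start an outer family of dimension $r+1$ that contains $V_-$, and an inner family of dimension $r+1$ that contains $V_+$. Their intersection is a family (20), and it contains any eigenvector at the given energy. It meets each of $V_\pm$ in a line, spanned by a solution $\varphi_\pm$. We normalize these analytically so that their vectors $y$ agree with Eq. (15). Throughout the interval these vectors are then $y_\pm+O(\delta e^{\mp I})$, in the norm (16).

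Introduce the flux

$$[\varphi,\psi]_m=\sum_{i<m\le j}\mathcal H_{ij}(\varphi_i\psi_j-\psi_i\varphi_j), \tag{22}$$

which is independent of $m$ for two solutions with the same energy. Direct summation gives $[Z(-k),Z(k)]=P_k/|P_k|+O(\epsilon)$. Evaluating at $\mu_b$, we find

$$D(E)\equiv[\varphi_+,\varphi_-]=\pm\hat F(\nu_L)+O(\delta).$$

The eigenvalues of $\mathcal H_L$ are the zeros of $D$. The function $F$ is small only near its simple zeros $\frac12,\frac32,\dots$. By Rouché's theorem, there is exactly one simple eigenvalue $E_L$ for each $n=0,1,\dots$ in range, and it obeys

$$\nu_L(E_L)=n+\tfrac12+O(\delta). \tag{23}$$

It is analytic in $p$. We keep the radius of $\mathcal D$ in $p$ small enough that $E_L(p)$ stays well inside the disc in $E$.

At $E_L$ we have $\varphi_-=\varsigma\varphi_+$ for some number $\varsigma$. To find it, use [16]

$$U(-\nu,0)=\frac{2^{\nu/2-1/4}}{\sqrt\pi}\,\Gamma(\tfrac\nu2+\tfrac14)\sin\phi,\qquad
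U'(-\nu,0)=-\frac{2^{\nu/2+1/4}}{\sqrt\pi}\,\Gamma(\tfrac\nu2+\tfrac34)\cos\phi,$$

where $\phi=\pi\nu/2+\pi/4$. Near $\zeta=0$, $\vartheta$ is of order $(\nu/N)^{1/2}$. By Stirling's formula, $\|y_++y_-\|$ and $\|y_+-y_-\|$ at the nearest site are of order $|\sin\phi|$ and $|\cos\phi|$. One of these is of order unity and the other is $O(\delta)$, so $\varsigma=(-1)^n+O(\delta)$.

Next, two solutions with energies $E$ and $E'$ that obey the left boundary condition satisfy

$$(E'-E)\sum_{i<m}\varphi_i\psi_i=[\varphi,\psi]_m .$$

The corresponding sum on the right has the opposite sign. Letting $E'\to E$ gives $D'(E_L)=\varsigma\sum_m\varphi_{+,m}^2$. Cauchy's inequality therefore yields

$$\sum_m\varphi_{+,m}^2=\pm\frac{\hat F'(\nu_L)}{\omega_L}\,[1+O(\eta)]. \tag{24}$$

This is of order $N$ on $\mathcal D$. When $p=p_0$ and $E_L=E_0+O(\delta/N)$, it equals $(2\pi/\omega_Lg_n)[1+O(\eta)]$.

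Let $\psi^L$ be this eigenvector, normalized by $\sum_m(\psi^L_m)^2=1$ and extended by zero. Define $E_R$ and $\psi^R$ likewise.

### B. Herring's formula

Suppose that $E_L$ and $E_R$ are both $E_0+O(\delta/N)$ at $p_0$. Carry $\psi^L$ across the barrier with Eq. (21), and take its flux with $\psi^R$ at the left end of the interval about the right well. Equations (15) and (24) give

$$\tau\equiv[\psi^L,\psi^R]=\pm\tfrac12\hat A(p)\Big[\prod_j\hat F_j(\nu_j)+O(\delta)\Big]. \tag{25}$$

Here the $\nu_j$ are evaluated at $E_L(p)$, and every term is analytic in $p$. The factor $\hat A$ is comparable in modulus to

$$A=\pi^{-1}\sqrt{\omega_L\omega_R\,g_ng_{n'}}\;e^{-S},$$

evaluated at the base point, and $\hat A(p_0)=A[1+O(\eta)]$.

The same propagation bounds $\|(\mathcal H-E_L)\psi^L\|$, $\|(\mathcal H-E_R)\psi^R\|$ and $\sum|\psi^L_m\psi^R_m|$ by $N^Ce^{-0.9S}$. Thus $\mathcal H$ has two eigenvalues exponentially close to $E_L$ and $E_R$.

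It has no others within $c/N$. Let $\Psi$ be a normalized eigenvector, and $\chi$ a smooth cutoff supported in the barrier. Then $(\mathcal H-E)\chi\Psi=O(\epsilon)$, so $\chi\Psi=O(\epsilon)$ by positivity. Take $\chi_L^2+\chi_R^2=1$, switching from left to right where $\chi=1$. Then $(\chi_L\Psi,\chi_R\Psi)$ is an eigenvector of $\mathcal H_L\oplus\mathcal H_R$ up to a residual $O(\epsilon^2)$. This map is an isometry, and the levels in each well are at least $c/N$ apart, which proves the claim. It also shows that $\mathcal H$ can be degenerate only if $E_L-E_R=O(\epsilon^2)$.

Let $\mathcal P$ be the spectral projector for these two eigenvalues. As a contour integral of the resolvent, it is symmetric and analytic in $p$, and $(1-\mathcal P)\psi^{L,R}=O(N^Ce^{-0.9S})$. Replacing $\psi^{L,R}$ by $\mathcal P\psi^{L,R}$ changes their overlaps and matrix elements only at second order in this quantity.

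After symmetric orthonormalization, the diagonal elements are $E_L$ and $E_R$ to that accuracy. Summation by parts shows that the off-diagonal element is

$$\psi^R\cdot\big[\mathcal H-\tfrac12(E_L+E_R)\big]\psi^L=\tau+b\,(E_L-E_R),\qquad b=\tfrac12\Big(\sum_{i<m}-\sum_{i\ge m}\Big)\psi^L_i\psi^R_i .$$

A rotation through the small angle $b$ removes the last term. (For symmetric wells none is needed.) The two exact eigenvalues are therefore those of a symmetric matrix

$$\mathcal M(p)=\begin{pmatrix}E_L&\tau\\ \tau&E_R\end{pmatrix}+O(e^{-3S/2}), \tag{26}$$

which is analytic in $p$ and real for real $p$.

### C. Splittings and diabolical points

Equations (25) and (26) prove our main result.

**Result 1.** *Assume (A) and (B). Let $E_L$ and $E_R$ be single-well levels in $\mathcal N$, with quantum numbers $n$ and $n'$ given by Eq. (23). Suppose both lie within $O(\delta/N)$ of an energy $E$. Then $\mathcal H$ has exactly two eigenvalues within $c/N$ of $E$, and they are separated by*

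$$\Big[(E_L-E_R)^2+A^2\prod_jF(\nu_j)^2\Big]^{1/2}+O(\eta A), \tag{27}$$

*with $A$ and $\nu_j$ evaluated at $E$. The estimate is uniform in $p$, $n$, $n'$ and the $\nu_j$.*

For $E_L=E_R$, which is automatic in a symmetric problem, this is Eq. (4).

An error term could in principle fill in the zeros of $F$. Analyticity shows that it does not.

**Result 2.** *Suppose in addition that there is one barrier window and two parameters, and that $\partial(\nu_L,\nu_R,\nu_1)/\partial(E,p_1,p_2)\ne0$ at $(E_*,p_*)$. For large $N$, the degeneracies of $\mathcal H$ near this point correspond one to one to the solutions of*

$$\nu_L=n+\tfrac12,\qquad\nu_R=n'+\tfrac12,\qquad\nu_1=l+\tfrac12,\qquad n,n',l=0,1,2,\dots \tag{28}$$

*Each is a twofold conical intersection, within $O(\ln N/N^2)$ of its solution in $E$ and $p$. For a symmetric family with one parameter and $\partial(\nu_L,\nu_1)/\partial(E,p)\ne0$, the same holds with $n=n'$, and the levels cross linearly.*

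To prove this, take a solution of Eq. (28) as base point and use the indices as coordinates. In these coordinates $\mathcal D$ contains a polydisc of radius $c/\ln N$. Degeneracy means $\mathcal M_{11}=\mathcal M_{22}=E$ and $\mathcal M_{12}=0$. By Eqs. (23), (25) and (26), these conditions are Eq. (28) with analytic corrections of size $O(\delta)$, whose derivatives in the indices are $O(\eta)$.

The contraction principle gives a unique solution, which is real. The Jacobian there is nonzero, so the intersection is conical. Conversely, any degeneracy has $E_L-E_R=O(\epsilon^2)$ and, by Eq. (27), $F(\nu_1)=O(\eta)$. It therefore lies in one of these polydiscs. In the symmetric case $\mathcal M_{11}=\mathcal M_{22}$ identically, and one equation drops out.

## V. A seven-term recursion for which the formula fails

Result 1 proves the conjecture of Refs. [5,6], with the correction (5), whenever (A) and (B) hold. We now show that slow variation of the matrix elements is not sufficient. Take integer sites and

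$$\mathcal H_{\rm sc}=(W-\cos q)(2+\cos q)(5-\cos q),\qquad W=1+2(2\mu^2-1)^2, \tag{29}$$

with no remainder in Eq. (7). Each of $t_1,t_2,t_3$ has a fixed sign. Condition (A) holds at $E_*=0$, with wells at $\mu=\pm1/\sqrt2$.

The root that joins the wells has decay rate $\kappa_1={\rm arccosh}\,W$ and meets no turning point in the barrier. The conjecture therefore gives $\ln\Delta=-Ns_1+O(\ln N)$ for the lowest pair, where $s_1=\int\kappa_1d\mu$. However, a negative root decays at the rate $\kappa_2={\rm arccosh}\,2$. This is slower on a central interval $|\mu|<\mu_c$, so (B) fails. Let $s_0=\int\min(\kappa_1,\kappa_2)\,d\mu<s_1$, both integrals running between the wells.

**Result 3.** *For every small $\gamma>0$ and all large $N$, one can change three diagonal entries of this matrix symmetrically, each by at most $e^{-\gamma N}$, so that the lowest splitting exceeds $e^{-N(s_0+C\gamma)}$. The constant $C$ is independent of $\gamma$.*

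The changes vanish to all orders in $1/N$, yet for small $\gamma$ the splitting is exponentially larger than conjectured. We make no claim about the unchanged matrix.

In the proof, $\lesssim$ and $\gtrsim$ allow a factor $e^{C\gamma N}$. Let $\rho_m=N\int_0^{|\mu|}\min(\kappa_1,\kappa_2)\,d\mu$. Let $\psi$ be the lowest even eigenvector and $E$ its energy. Let $\mathcal G$ be the inverse of $\mathcal H-E$ restricted to $|\mu|\le1/\sqrt2-\gamma$.

Section III A, with a circle just outside the slowest decaying root, bounds the decay of solutions in $V_\pm$ without using (B). Such upper bounds suffice for the argument of Sec. IV B, which gives $\psi=(\psi^L+\psi^R)/\sqrt2+O(e^{-0.8Ns_0})$. Hence in the barrier

$$|\mathcal G_{0m}|\lesssim e^{-\rho_m},\qquad |\psi_m|\lesssim e^{\rho_m-Ns_0/2}.$$

Near $\mu=\mu_c+\gamma$ the second bound is attained at every site, because a single root dominates from there to the well.

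The first bound is attained at some such site $m_0$. Indeed, for fixed $m$, $\mathcal G_{0m}$ tends to $\int e^{iqm}dq/[2\pi\mathcal H_{\rm sc}(q,0)]$, in which the slowest root has a nonzero residue. That component dominates up to $\mu_c-\gamma$. Passing on to $\mu_c+\gamma$ costs at most $e^{C\gamma N}$, since $T_m^{-1}$ is bounded. So the bound is attained at one of any six consecutive sites there.

Now raise the entries at $\pm m_0$ by $v=e^{-\gamma N}$, and call the new even ground state and energy $\psi'$ and $E'$. Equation (7) still holds, so $\psi'$ obeys the same estimates. Subtracting the two Schrödinger equations in the barrier gives

$$\psi'_0-\psi_0=-2v\,\mathcal G_{0m_0}\psi'_{m_0}+\sum_m\mathcal G_{0m}\big[(E'-E)\psi'_m+j_m\big]. \tag{30}$$

Here $j$ is supported at the ends of the barrier and is bounded by $C\|\psi'-\psi\|$.

The even levels are at least $c/N$ apart. Perturbation theory therefore bounds $|E'-E|$ and $\|\psi'-\psi\|$ by $CN|\psi_{m_0}|\lesssim e^{-cN}$, with $c$ independent of $\gamma$. The sum in Eq. (30) is thus $\lesssim e^{-cN-Ns_0/2}$, while the first term has modulus $\gtrsim e^{-Ns_0/2}$. For small $\gamma$, one of the two matrices must have an even ground state whose modulus at $m=0$ is $\gtrsim e^{-Ns_0/2}$.

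In that matrix, lower the entry at $m=0$ by $v$. The odd levels do not move. By the variational principle, the lowest even level falls by an amount $\gtrsim e^{-Ns_0}$. The splitting is at least half of this either before or after the change, which proves Result 3.

## VI. Application to Fe$_8$

Consider Eq. (1) with $H_y=0$. Put $\lambda=k_2/k_1$, $H_c=2k_1J/g\mu_B$ and $h_{x,z}=JH_{x,z}/NH_c$, and measure energies in units of $k_1N^2$. Equation (7) holds because $\langle m+1|J_+|m\rangle=[N^2-(m+\frac12)^2]^{1/2}$. With $x=\sqrt{1-\mu^2}\cos q$ and a shift of the energy zero,

$$\mathcal H_{\rm sc}=(x-h_x)^2+\lambda(1-\mu^2-x^2)-2h_z\mu .$$

The roots are given by

$$x=x_*\mp\beta\sqrt{(\mu+h_z/\lambda)^2-\mu_1^2}, \tag{31}$$

$$x_*=\frac{h_x}{1-\lambda},\qquad\beta^2=\frac\lambda{1-\lambda},\qquad\mu_1^2=1+\frac{h_z^2}{\lambda^2}-\frac{h_x^2}{1-\lambda}-\frac E\lambda .$$

For $h_z=0$, conditions (A) and (B) hold whenever

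$$0\le\sqrt E<\min\Big(h_x,\ \frac{\lambda h_x}{1-\lambda},\ 1-h_x\Big). \tag{32}$$

Indeed, on a classical orbit $|x-h_x|\le\sqrt E$, so $0<x<x_*$. Then $1-\mu^2=x^2+[E-(x-h_x)^2]/\lambda$ increases strictly with $x$ and stays below 1. Each orbit thus gives one window, with $|q|<\pi/2$. In the barrier $t_1<0<t_2$, and the only possible window is $|\mu|\le\mu_1$. For $\lambda=2/3$ and $\frac12\le h_x<1$, the range (32) extends all the way to the top of the barrier.

The index $\nu_1$ can be found in closed form. Suppose that $h_z$ is small and that all three windows have positive length. Take the upper sign in Eq. (31), and continue $q$ from the barrier window, where ${\rm Re}\,q>0$ and ${\rm Im}\,q>0$, into the upper half of the $\mu$ plane. The condition $\cos q=\pm1$ has at most four solutions, and these are the ends of the wells. So $q$ is analytic in the half plane.

On the real axis, ${\rm Re}\,q$ equals $\sqrt{-f}$ in the barrier window and the right well. It equals $\pi/2$ for $|\mu|>1$, and zero elsewhere. At infinity,

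$$q=\frac\pi2+i\,{\rm arcsinh}\,\beta-\frac i\mu\Big(\frac{h_x}{\sqrt{1-\lambda}}-\frac{h_z}{\sqrt\lambda}\Big)+O(\mu^{-2}).$$

Cauchy's theorem, and its mirror image, now give

$$\nu_1+\nu_{R,L}=N\Big(1-\frac{h_x}{\sqrt{1-\lambda}}\pm\frac{h_z}{\sqrt\lambda}\Big). \tag{33}$$

This extends analytically through the closing of the windows. Inserting it in Eq. (28) reproduces the exact diabolical points of Ref. [9], which checks Result 2.

For $H_z=0$, Result 1 becomes

$$\Delta_n=\frac{\omega g_n}{\pi}\,e^{-S}\left[\,\Big|F\Big(J-n-\frac{JH_x}{\sqrt{1-\lambda}\,H_c}\Big)\Big|+O\Big(\frac{\ln^2J}J\Big)\right], \tag{34}$$

uniformly on compact subsets of the range (32). Here $\omega$ and $S$ are evaluated at the energy where $\nu_L=n+\frac12$. The formula includes the region with no barrier window, since the argument of $F$ is then below $-cN$ and $F=1+O(\epsilon)$.

The difference from Eq. (2) does not disappear as $J\to\infty$. At $H_x=\sqrt{1-\lambda}\,H_c$, Eq. (2) overestimates the ground state splitting by a factor that tends to $\sqrt2$. Over the last oscillations it is too large by the factor $g(\Lambda/\pi)$.

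Lastly, add a fourth order anisotropy $\gamma_4(J_+^4+J_-^4)/N^4$, with $\gamma_4\neq0$ small and independent of $J$. The recursion now has nine terms. Its four new roots lie near $0$ and $\infty$, so (A) and (B) persist. The Jacobian in Result 2 is nonzero at $\gamma_4=0$ by Eq. (33), and remains so. Equations (27) and (28) therefore give the splittings and all the diabolical points of this model in the $H_x$–$H_z$ plane near any compact part of the range (32), for $\gamma_4$ small enough. We do not claim that (B) holds at the measured anisotropy of Fe$_8$, where Ref. [13] finds that another tunneling path takes over.

## References

1. A. Garg, Europhys. Lett. **22**, 205 (1993).
2. W. Wernsdorfer and R. Sessoli, Science **284**, 133 (1999).
3. A. Garg, Phys. Rev. Lett. **83**, 4385 (1999); cond-mat/9907152.
4. W. H. Furry, Phys. Rev. **71**, 360 (1947). The factor $1/n!$ in $g_n$, missing from the preprint of Ref. [3], appears in Ref. [5].
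5. A. Garg, Phys. Rev. B **64**, 094413 (2001); cond-mat/0003114. The connection formulas are in math-ph/0003005.
6. A. Garg, Phys. Rev. B **64**, 094414 (2001); cond-mat/0003156.
7. J. Villain and A. Fort, Eur. Phys. J. B **17**, 69 (2000).
8. A. Garg, E. Kochetov, K.-S. Park, and M. Stone, J. Math. Phys. **44**, 48 (2003).
9. E. Keçecioğlu and A. Garg, Phys. Rev. B **63**, 064422 (2001); cond-mat/0003319.
10. P. Bruno, Phys. Rev. Lett. **96**, 117208 (2006).
11. S. Ghassemi Tabrizi, arXiv:2607.26308.
12. M. Klein and E. Rosenberger, Ann. Henri Poincaré **19**, 3511 (2018); arXiv:1706.06315.
13. E. Keçecioğlu and A. Garg, Phys. Rev. Lett. **88**, 237205 (2002); Phys. Rev. B **67**, 054406 (2003).
14. F. W. J. Olver, Phil. Trans. R. Soc. London A **278**, 137 (1975).
15. B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
16. *NIST Digital Library of Mathematical Functions*, Secs. 12.2 and 12.9. The function $U(a,X)$ solves $U''=(X^2/4+a)U$, with $U\sim X^{-a-1/2}e^{-X^2/4}$ as $X\to+\infty$.
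17. F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chap. 6.
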